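\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}_\Omega}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}}

\begin{document}
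\title[Leray solutions in a rotating frame]{Two-sided $L^p$ asymptotics for Leray solutions to the rotating Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior in $L^p$, $1\le p\le\infty$, of Leray solutions to the three-dimensional rotating Navier--Stokes equations. The decay estimates of Fujii, Li and Xu, proved for $p\ge2$ and fast rotation, are extended with optimal rates to every rotation speed, to finite energy data in $L^q$, and to $p<2$. For data with a finite first moment we give a necessary and sufficient condition for the rate to be attained. It holds for every $p$ whenever the vertical angular momentum is nonzero, and the $L^1$ norm then grows linearly in time. For $p<4$ we compute the limit of the normalized norm. For $p\ge4$ we find a second, faster rate, which is the exact one for a class of axisymmetric flows.
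\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A viscous incompressible fluid filling $\R^3$, observed in a frame that rotates about $e_3=(0,0,1)$, is governed by
\begin{equation}\label{eq:NSC}
\begin{cases}
\partial_tu-\Delta u+\Om e_3\times u+(u\cdot\nabla)u+\nabla P=0,& t>0,\ x\in\R^3,\\
\div u=0,& t\ge0,\ x\in\R^3,\\
u(0,x)=u_0(x),& x\in\R^3 .
\end{cases}
\end{equation}
The unknowns are the velocity $u$ and the pressure $P$, and $\Om\in\R$ is the Coriolis parameter. Initial data are always real and divergence free. Global strong solutions exist when $u_0$ is small \cite{HS} or $|\Om|$ is large \cite{CDGG,IT}. Their decay was studied in \cite{AKL,ET,Yos,FLX}; see \cite{FL} for rotating MHD.

Write $\omega=\xi/|\xi|$ and $\Psi(\xi)=\omega_3$. The integral form of \eqref{eq:NSC} is
\begin{equation}\label{eq:Duh}
u(t)=\T(t)u_0-\NN(t),\qquad \NN(t):=\int_0^t\T(t-s)\div(u\otimes u)(s)\,ds,
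\end{equation}
where the Stokes--Coriolis semigroup, with the Helmholtz projection included, is
\[
\T(t)=\sum_\pm e^{t\Delta}e^{\pm i\Om t\Psi(D)}\Pi_\pm(D),\qquad
\Pi_\pm(\xi)v:=\tfrac12\big(v-(\omega\cdot v)\omega\pm i\,\omega\times v\big).
\]
A \emph{Leray solution} is a weakly continuous $u:[0,\infty)\to L^2$ with $\nabla u\in L^2(0,\infty;L^2)$ that solves \eqref{eq:Duh} in distributions and satisfies
\[
\n{u(t)}_{L^2}^2+2\int_s^t\n{\nabla u}_{L^2}^2\le\n{u(s)}_{L^2}^2\qquad(t\ge s)
\]
for $s=0$ and almost every $s>0$. It is \emph{suitable} if it also satisfies the local energy inequality \eqref{eq:LEI}. The Coriolis force does no work, so Leray's mollification scheme gives a suitable solution for every $u_0\in L^2$ and every $\Om$. Strong solutions of finite energy are suitable.

To describe the rates, put $\langle\tau\rangle=1+|\tau|$ and, for $1\le q\le p\le\infty$,
\[
\D_{q,p}(\tau):=\langle\tau\rangle^{-\gamma(q,p)},\qquad
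\gamma(q,p):=\min\Big\{\frac1q-\frac1p,\ 3\Big(\frac12-\frac1p\Big),\ 3\Big(\frac1q-\frac12\Big)\Big\},
\]
except that at $(q,p)=(1,4)$ and $(4/3,\infty)$ we multiply $\D_{q,p}$ by $(\log(e+|\tau|))^{1/4}$. We also set
\[
\D_p:=\D_{1,p},\qquad \E_p(\tau):=\langle\tau\rangle^{-3(\frac12-\frac1p)},\qquad
\alpha=\alpha(p,m):=\frac32\Big(1-\frac1p\Big)+\frac{m+1}2,
\]
\[
r_{p,m}(t):=t^{-\alpha}\D_p(\Om t).
\]
Thus $\D_p=\E_p$ for $p<4$, while $\E_p=o(\D_p)$ for $p\ge4$.

Building on the dispersive estimate of Koh--Lee--Takada \cite{KLT}, Egashira--Takada \cite{ET} and Yoshizawa \cite{Yos} showed that rotation improves the heat decay in $L^p$, $p\ge2$, by the factor $\langle\Om t\rangle^{-(1-2/p)}$. At that accuracy, \cite{ET} also contains an expansion of Fujigaki--Miyakawa type \cite{FM}. Fujii--Li--Xu \cite{FLX} then found the correct factor $\D_p(\Om t)$. For $u_0\in L^1\cap\dot H^{1/2}$, $|\Om|\ge\Om_0(u_0)$ and $2\le p\le\infty$, they proved $\n{\nabla^mu(t)}_{L^p}=o(t^{1/2}r_{p,m}(t))$, and $O(r_{p,m}(t))$ if $|x|u_0\in L^1$. They obtained a matching lower bound, with $m=0$ and $\Om=1$, for small multiples of one Gaussian vortex.

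\emph{We remove the assumptions of fast rotation and critical regularity, cover the range $1\le p\le\infty$, and determine exactly which solutions attain the rate.} Throughout, $m\ge0$ is an integer. The first result contains the decay statement of \cite[Theorem 1.1]{FLX} as the case $q=1$, $p\ge2$.

\begin{thm}\label{thm:1}
Let $\Om\in\R$, $1\le q\le2$, $q<p\le\infty$ and $u_0\in L^2\cap L^q$. Every Leray solution is smooth for large $t$ and satisfies
\[
\n{\nabla^mu(t)}_{L^p}=o(R(t))\quad(t\to\infty),\qquad R(t):=t^{-\frac32(\frac1q-\frac1p)-\frac m2}\D_{q,p}(\Om t).
\]
This is optimal: if $\Om\ne0$ and $0<\varepsilon(t)\to0$, there are arbitrarily small $u_0\in H^1\cap L^q$ whose solutions satisfy $\limsup_{t\to\infty}\n{\nabla^mu(t)}_{L^p}/(\varepsilon(t)R(t))=\infty$.
\end{thm}

Suppose now that $(1+|x|)u_0\in L^1$. The angular momentum and the energy matrix are
\[
L:=\int x\times u_0\,dx,\qquad A(t):=\int(u\otimes u)(t)\,dx .
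\]
The trace-free part of $A$ is described by
\[
Q_0:=\int(u_1^2+u_2^2-2u_3^2)\,dx,\quad Q_1:=\int u_3(u_1-iu_2)\,dx,\quad Q_2:=\int(u_1-iu_2)^2dx .
\]
These functions are integrable in time by Lemma \ref{lem:Leray}. We write $\widetilde A(\lambda)=\int_0^\infty e^{-i\lambda t}A(t)\,dt$, and likewise $\widetilde Q_k$. Define
\[
a(\omega):=\Pi_+(\omega)\Big(\tfrac12L\times\omega+\widetilde A(\Om\omega_3)\omega\Big),\qquad\omega\in S^2 .
\]
The exceptional solutions are described by two conditions, the first of which implies the second:
\begin{gather}
L=0\ \text{ and $A(t)$ is a multiple of the identity for almost every $t>0$};\tag{A}\label{A}\\
L_3=0,\qquad\widetilde Q_2(0)=0,\qquad 2\widetilde Q_1(0)=-2\widetilde Q_1(\Om)=L_2+iL_1.\tag{B}\label{B}
\end{gather}

\begin{thm}\label{thm:2}
Let $\Om\ne0$, $u_0\in L^2$, $(1+|x|)u_0\in L^1$ and $1\le p\le\infty$. Let $u$ be any Leray solution.
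\begin{enumerate}
\item There are $C$ and $T_0$, independent of $\Om$, with $\n{\nabla^mu(t)}_{L^p}\le Cr_{p,m}(t)$ for $t\ge T_0$.
\item If $1\le p<4$, then $\n{\nabla^mu(t)}_{L^p}/r_{p,m}(t)$ converges as $t\to\infty$ to
\[
\mathcal C_{p,m}[a]:=\frac1{2\pi^{3/2}}\Big(\int_0^\infty \rho^{p(m+4)-4}e^{-p\rho^2}d\rho\int_{S^2}|a(\omega)|^p\big(|\omega_\h|^2|\omega_3|\big)^{1-\frac p2}d\omega\Big)^{\frac1p},
\]
where $\omega_\h=(\omega_1,\omega_2)$. The limit is zero if and only if \eqref{A} holds.
\item If $4\le p\le\infty$, then $\n{\nabla^mu(t)}_{L^p}\asymp r_{p,m}(t)$ for large $t$ when \eqref{B} fails, and $\n{\nabla^mu(t)}_{L^p}=o(r_{p,m}(t))$ when \eqref{B} holds.
\end{enumerate}
\end{thm}

Leray solutions are strongly continuous in $L^2$ at $t=0$, so $A(t)\to A(0)$ as $t\to0$. Hence the lower bounds can be read from the initial datum, whatever its size.

\begin{cor}\label{cor}
In Theorem \ref{thm:2}, assume $\int(x_1u_{0,2}-x_2u_{0,1})\,dx\neq0$. Then for large $t$
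\[
t^{\frac m2}\n{\nabla^mu(t)}_{L^p}\asymp
\begin{cases}
t^{-\frac72+\frac9{2p}}&(1\le p<4),\\
t^{-\frac{19}8}(\log t)^{\frac14}&(p=4),\\
t^{-3+\frac5{2p}}&(4<p\le\infty).
\end{cases}
\]
For $p<4$ it suffices that $L\ne0$, or that $\int u_0\otimes u_0\,dx$ is not a multiple of the identity.
\end{cor}

The hypothesis defines an open dense set of data. For these data $\n{u(t)}_{L^1}\asymp t$, and $\n{u(t)}_{L^p}\to\infty$ exactly when $p<9/7$. Our last theorem gives the rate when \eqref{B} holds.

\begin{thm}\label{thm:3}
In Theorem \ref{thm:2}, assume also that $u$ is suitable, $|x|^2u_0\in L^1$ and $|x|u_0\in L^2$. For all $1\le p\le\infty$ and large $t$:
\begin{enumerate}
\item if \eqref{B} holds and \eqref{A} fails, then $\n{\nabla^mu(t)}_{L^p}\asymp t^{-\frac72+\frac9{2p}-\frac m2}$;
\item if \eqref{A} holds, then $\n{\nabla^mu(t)}_{L^p}\le Ct^{-1/2}r_{p,m}(t)$.
\end{enumerate}
\end{thm}

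\begin{rem}
The first case occurs. If $u$ is invariant under the rotation through $2\pi/n$ about $e_3$ for some $n\ge3$, then $Q_1=Q_2=0$ and $L_1=L_2=0$, so \eqref{B} reduces to $L_3=0$. Take $u_0=\varepsilon x_3e^{-|x|^2}(-x_2,x_1,0)$ with $\varepsilon\neq0$ small. The solution is strong and unique, hence axisymmetric. It has $L=0$ and $Q_0(0)>0$. Therefore $\n{u(t)}_{L^2}\asymp t^{-5/4}$, as for generic data, but $\n{u(t)}_{L^\infty}\asymp t^{-7/2}$ instead of $t^{-3}$.

So for $p\ge4$ it is false that every nonzero solution attains the rate $r_{p,m}$. For $p<4$, Theorem \ref{thm:2} reduces the same question to whether a nonzero solution can satisfy \eqref{A}. We have not been able to decide this.
\end{rem}

The mechanism is the following. At large times $u$ is close to a superposition of inertial waves with angular amplitude $a$. Dispersion is weakest on the equator and at the poles of $S^2$. These directions dominate when $p\ge4$, and \eqref{B} says that $a$ vanishes there. Without rotation, the criterion of Miyakawa--Schonbek \cite{MS} involves only $\int_0^\infty A\,dt$, which cannot be computed from $u_0$. With rotation, the wave in direction $\omega$ records the Fourier transform of $A$ at the frequency $\Om\omega_3$. A whole interval of frequencies is recorded, and this determines the trace-free part of $A(t)$ at almost every time.

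The dyadic layers around the degenerate directions, their rescaling, and the treatment of the Duhamel term are taken from \cite{FLX}. We add the localization of each layer in physical space and a duality argument for lower bounds. Isotropy of $A(t)$ at every time appears for $\Om=0$ as a condition for fast spatial decay \cite{BM}, and symmetry was used to produce fast decay in \cite{Bra}. The growth $|\tau|^{3|1/2-1/p|}$ of homogeneous unimodular multipliers on $L^p$ is studied in \cite{BK,Sto,Bul}. The role of axial angular momentum in the formation of columnar vortices is discussed at the linear level in \cite{DSD}.

Section \ref{sec:pre} fixes notation and recalls the stationary phase method. Section \ref{sec:lin} proves upper and lower bounds for the linear flow. Section \ref{sec:non} identifies the asymptotic profile and proves the three theorems.

\section{Preliminaries}\label{sec:pre}
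\subsection{Littlewood--Paley decomposition and notation}
We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and Euclidean norms on tensors. The dot product is bilinear. Fix an even $\varrho\in C_c^\infty([-2,2])$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Put $\phi(s)=\varrho(s)-\varrho(2s)\ge0$ and $\Delta_j=\phi(2^{-j}|D|)$. Let $\mathcal A=\{1/4\le|\xi|\le4\}$, and let $\zeta\in C_c^\infty(\mathcal A)$ be real, radial and equal to $1$ for $1/2\le|\xi|\le2$. We write
\[
I[g](\tau,x):=\frac1{(2\pi)^3}\int e^{ix\cdot\xi+i\tau\Psi(\xi)}g(\xi)\,d\xi .
\]
Direct computation gives
\begin{equation}\label{eq:Hess}
\nabla\Psi=\frac{(-\xi_3\xi_\h,|\xi_\h|^2)}{|\xi|^3},\qquad H:=\det\nabla^2\Psi=\frac{|\xi_\h|^2\xi_3}{|\xi|^9}.
\end{equation}
The Hessian degenerates on $\Gamma:=\{\xi\ne0:\ \xi_3=0\text{ or }\xi_\h=0\}$. The matrices $\Pi_\pm$ are mutually orthogonal projections of rank one, with $\Pi_\pm\xi=0$ and $\Pi_+(-\xi)=\Pi_-(\xi)=\overline{\Pi_+(\xi)}$. Every $v$ in the range of $\Pi_+$ satisfies $v\cdot v=0$.

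\subsection{Stationary phase}
The following facts are standard; see \cite[Chapter 8, Proposition 2.5]{SS} and \cite[Theorems 7.7.1 and 7.7.6]{Hor}.

\begin{lemm}\label{lem:sp}
Let $K\subset\R^3$ be compact. Let $\psi$ range over a family of real smooth functions on a neighborhood of $K$ whose derivatives of each positive order are uniformly bounded. For $b\in C_c^\infty(K)$ put $J(\lambda,y)=(2\pi)^{-3}\int e^{i(y\cdot\eta+\lambda\psi(\eta))}b(\eta)\,d\eta$.
\begin{enumerate}
\item If $|\det\nabla^2\psi|\ge c$ on $K$, then $|J|\le C\langle\lambda\rangle^{-3/2}\n b_{C^5}$.
\item If $|y+\lambda\nabla\psi|\ge c(|y|+|\lambda|)$ on $K$, then $|J|\le C(1+|\lambda|+|y|)^{-5}\n b_{C^5}$.
\item Fix $b$ and $\psi$ as in {\rm(1)}. As $\lambda\to\infty$, locally uniformly in $y$,
\[
J(\lambda,\lambda y)=\sum_{\nabla\psi(\eta)=-y}\frac{e^{i\lambda(y\cdot\eta+\psi(\eta))+\frac{i\pi}4\operatorname{sgn}\nabla^2\psi(\eta)}}{(2\pi\lambda)^{3/2}|\det\nabla^2\psi(\eta)|^{1/2}}\,b(\eta)+O(\lambda^{-5/2}).
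\]
\end{enumerate}
\end{lemm}

\section{Linear analysis}\label{sec:lin}
\subsection{Decay estimates}
The letters $\delta,\epsilon$ denote dyadic numbers not exceeding $\delta_0:=2^{-10}$. Define
\begin{align*}
\chi^\vv_\delta&=\phi(\xi_3/\delta),&\Theta^\vv_\delta&=\varrho(\xi_3/\delta),&\Lambda^\vv_\delta\eta&=(\eta_\h,\delta\eta_3),\\
\chi^\h_\delta&=\phi(|\xi_\h|^2/\delta),&\Theta^\h_\delta&=\varrho(|\xi_\h|^2/\delta),&\Lambda^\h_\delta\eta&=(\delta^{1/2}\eta_\h,\eta_3).
\end{align*}
We drop the superscript in statements that hold for both families. Note that $\chi_\delta=\Theta_\delta-\Theta_{\delta/2}$. For $g\in C_c^\infty(\mathcal A)$ write $\n g=\n g_{C^6}$. We may always take $\kappa=0$ below, and we may take $\kappa=1/2$ if $g=0$ on $\Gamma$.

\begin{lemm}\label{lem:layer}
Put $y=\Lambda_\delta x$ and $\lambda=\delta|\tau|$. There is an absolute constant $C_0$ such that, with
\[
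E_\delta:=\{x:\ \text{$|y_\h|$ and $|y_3|$ both lie in }[\lambda/C_0,C_0\lambda]\},
\]
we have
\begin{equation}\label{eq:point}
|I[g\chi_\delta](\tau,x)|\lesssim\n g\,\delta^{1+\kappa}\Big(\langle\lambda\rangle^{-\frac32}\mathbf 1_{E_\delta}(x)+(1+\lambda+|y|)^{-5}\Big).
\end{equation}
If $\lambda\le1$, then also $|I[g\Theta_\delta](\tau,x)|\lesssim\n g\delta^{1+\kappa}(1+|y|)^{-5}$. In particular,
\begin{equation}\label{eq:layerLp}
\n{I[g\chi_\delta](\tau)}_{L^p}\lesssim\n g\,\delta^{1-\frac1p}\E_p(\delta\tau),\qquad1\le p\le\infty .
\end{equation}
\end{lemm}
\begin{proof}
Substitute $\xi=\Lambda_\delta\eta$. Since $\det\Lambda_\delta=\delta$, we get $I[g\chi_\delta](\tau,x)=\delta J(\delta\tau,y)$, with phase $\psi=\delta^{-1}\Psi\circ\Lambda_\delta$ and amplitude $b=(g\chi_\delta)\circ\Lambda_\delta$. The amplitude is supported in $K=\{1/8\le|\eta_\h|\le4,\ 1/8\le|\eta_3|\le4\}$, and $\chi_\delta\circ\Lambda_\delta$ does not depend on $\delta$.

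We have $\n b_{C^5}\lesssim\delta^\kappa\n g$. Indeed, a derivative in a contracted direction produces a factor at most $\delta^{1/2}$. If $g=0$ on $\Gamma$, the remaining derivatives of $g$ vanish on $\Gamma$, and they are evaluated within distance $C\delta^{1/2}$ of it.

For both families, \eqref{eq:Hess} gives
\[
\nabla\psi=\frac{(-\eta_3\eta_\h,|\eta_\h|^2)}{|\Lambda_\delta\eta|^3},\qquad\det\nabla^2\psi=\frac{|\eta_\h|^2\eta_3}{|\Lambda_\delta\eta|^9}.
\]
Near $K$ we have $|\Lambda_\delta\eta|\asymp1$. So the derivatives of $\psi$ are bounded, and $|\nabla_\h\psi|$, $|\partial_3\psi|$ and $|\det\nabla^2\psi|$ are comparable to $1$, uniformly in $\delta$. If $C_0$ is large and $x\notin E_\delta$, it follows that $|y+\delta\tau\nabla\psi|\gtrsim|y|+\lambda$ on $K$. Parts (1) and (2) of Lemma \ref{lem:sp} now give \eqref{eq:point}.

For $\Theta_\delta$, the amplitude is supported where $|\eta|\le8$ and $|\Lambda_\delta\eta|\asymp1$. When $\lambda\le1$, the function $e^{i\delta\tau\psi}b$ therefore has $C^5$ norm $O(\delta^\kappa\n g)$, and we integrate by parts. Finally, \eqref{eq:layerLp} follows from \eqref{eq:point} and $|E_\delta|\lesssim\lambda^3/\delta$.
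\end{proof}

\begin{prop}\label{prop:I}
For $1\le p\le\infty$, $\tau\in\R$ and $g\in C_c^\infty(\mathcal A)$,
\[
\n{I[g](\tau)}_{L^p}\lesssim\D_p(\tau)\n g,\qquad\n{I[g](\tau)}_{L^{4,\infty}}\lesssim\E_4(\tau)\n g .
\]
If $g=0$ on $\Gamma$, then $\n{I[g](\tau)}_{L^p}\lesssim\E_p(\tau)\n g$. For $p<4$ and any $g$,
\begin{equation}\label{eq:core}
\limsup_{|\tau|\to\infty}\E_p(\tau)^{-1}\n{I[g\Theta_\epsilon](\tau)}_{L^p}\lesssim\epsilon^{\frac2p-\frac12}\n g .
\end{equation}
\end{prop}
\begin{proof}
Let $\n g=1$. For bounded $\tau$ we have $|I[g]|\lesssim(1+|x|)^{-5}$, so assume $|\tau|$ is large. Let $\delta_\tau$ be the dyadic number with $1/2<\delta_\tau|\tau|\le1$. The amplitude $g(1-\Theta^\vv_{\delta_0}-\Theta^\h_{\delta_0})$ is supported away from $\Gamma$. By Lemma \ref{lem:sp} it contributes $O(|\tau|^{-3/2})$ for $|x|\le C|\tau|$ and $O(|x|^{-5})$ elsewhere, hence $O(\E_p(\tau))$ in $L^p$.

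For each family write $\Theta_\epsilon=\Theta_{\delta_\tau}+\sum_{\delta_\tau<\delta\le\epsilon}\chi_\delta$. The term $\Theta_{\delta_\tau}$ and the last terms in \eqref{eq:point} have total $L^p$ norm at most
\[
C\sum_{\delta\ge\delta_\tau}\delta^{\kappa+1-\frac1p}(\delta|\tau|)^{-5+\frac3p}\lesssim|\tau|^{-\kappa-1+\frac1p}.
\]
What remains is bounded by $CG$, where $G:=|\tau|^{-3/2}\sum_{\delta_\tau<\delta\le\epsilon}\delta^{\kappa-1/2}\mathbf 1_{E_\delta}$. We have $|x_\h|\asymp\delta|\tau|$ on $E^\vv_\delta$ and $|x_3|\asymp\delta|\tau|$ on $E^\h_\delta$. So the sets in each family have bounded overlap. Since $|E_\delta|\lesssim\delta^2|\tau|^3$, we obtain
\[
\n{I[g\Theta_\epsilon](\tau)}_{L^p}\lesssim\E_p(\tau)\n{\big(\delta^{\kappa+\frac2p-\frac12}\big)_{\delta_\tau<\delta\le\epsilon}}_{\ell^p}+|\tau|^{-\kappa-1+\frac1p}.
\]
This gives \eqref{eq:core}. With $\epsilon=\delta_0$, the right side is $O(\D_p)$ for $\kappa=0$ and $O(\E_p)$ for $\kappa=1/2$.

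For the weak bound take $\kappa=0$. The set $\{G>\mu\}$ is covered by the $E_\delta$ with $\delta\lesssim\mu^{-2}|\tau|^{-3}$. Its measure is therefore $O(\mu^{-4}|\tau|^{-3})$.
\end{proof}

\begin{thm}\label{thm:lin}
Let $\sigma$ be smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $d\ge0$. Put $S=\sigma(D)e^{t\Delta}e^{i\tau\Psi(D)}$. For $1\le q\le p\le\infty$, $t\ge0$ and $\tau\in\R$,
\begin{equation}\label{eq:dyadic}
\n{\Delta_jSf}_{L^p}\lesssim2^{j(d+\frac3q-\frac3p)}e^{-c4^jt}\D_{q,p}(\tau)\n{\Delta_jf}_{L^q}.
\end{equation}
If $q\le2$, $t>0$ and $d+3/q-3/p>0$, then
\begin{equation}\label{eq:LqLp}
\n{Sf}_{L^p}\lesssim t^{-\frac d2-\frac32(\frac1q-\frac1p)}\D_{q,p}(\tau)\n f_{L^q}.
\end{equation}
For $d\ge1$, the kernel of $S$ has $L^p$ norm $O(t^{-\frac d2-\frac32(1-\frac1p)}\D_p(\tau))$. In this last bound $\D_p$ may be replaced by $\E_p$ if $\sigma=0$ on $\Gamma$.
\end{thm}
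\begin{proof}
We claim that convolution with $I[g](\tau)$ maps $L^q$ to $L^p$ with norm $O(\D_{q,p}(\tau)\n g)$. For $q=1$ this is Proposition \ref{prop:I}, and for $q=p=2$ it is Plancherel's theorem. Since $\D_{q,p}=\D_{p',q'}$, duality lets us assume $1/q+1/p\ge1$. Then $(1/q,1/p)$ lies on a segment from $(1/2,1/2)$ to a point $(1,1/p_1)$, and $\gamma$ is affine on this segment. If $p_1\ne4$ we use the Riesz--Thorin theorem. If $p_1=4$ we use the $L^{4,\infty}$ bound and the Marcinkiewicz theorem, which applies because $q\le p$. This proves the claim.

Apply the claim to $g=\zeta\sigma e^{-4^jt|\xi|^2}$, for which $\n g\lesssim e^{-c4^jt}$, and rescale. This gives \eqref{eq:dyadic}, and summation in $j$ gives \eqref{eq:LqLp}. The kernel bounds follow by summing the bounds of Proposition \ref{prop:I} in the same way.
\end{proof}

\subsection{Lower bounds and exact limits}
The next lemma needs no smoothness of the amplitude. This matters because $a$ is not known to be smooth.

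\begin{lemm}\label{lem:low}
Let $f$ be continuous with compact support, and suppose $f(\xi_0)\ne0$ for some $\xi_0\in\Gamma\cap S^2$. Let $\chi_\delta$ be the family that concentrates on the part of $\Gamma$ containing $\xi_0$. Then, for $1\le p\le\infty$, all small $\delta$ and all $\tau$,
\begin{equation}\label{eq:lowlayer}
\n{\chi_\delta(D)I[f](\tau)}_{L^p}\gtrsim\delta^{1-\frac1p}\E_p(\delta\tau).
\end{equation}
Moreover $\n{I[f](\tau)}_{L^p}\gtrsim\D_p(\tau)$ for large $|\tau|$.
\end{lemm}
\begin{proof}
We may assume that $\Re f\ge1$ on a ball around $\xi_0$ contained in $\mathcal A$. Let $g\ge0$ be a smooth function supported in this ball and equal to $1$ near $\xi_0$. For small $\delta$,
\[
\Re\int\chi_\delta(D)I[f](\tau)\,\overline{I[g\chi_\delta](\tau)}\,dx=(2\pi)^{-3}\int(\Re f)\,g\chi_\delta^2\,d\xi\gtrsim\delta .
\]
H\"older's inequality, \eqref{eq:layerLp} in $L^{p'}$, and $\E_{p'}=1/\E_p$ give \eqref{eq:lowlayer}.

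The operators $\chi_\delta(D)$ are uniformly bounded on every $L^p$. So one fixed $\delta$ proves the last claim for $p<4$. For $p\ge2$ we have
\[
\n{\big(\n{\chi_\delta(D)F}_{L^p}\big)_\delta}_{\ell^p}\lesssim\n F_{L^p},
\]
by interpolation between $p=2$ and $p=\infty$. Insert \eqref{eq:lowlayer} for all small $\delta\ge\delta_\tau$. The layer $\delta_\tau$ gives the claim for $p>4$. For $p=4$, each of about $\log|\tau|$ layers has norm at least $c|\tau|^{-3/4}$.
\end{proof}

\begin{prop}\label{prop:op}
Let $\Om\neq0$, $1\le q\le2$ and $q<p$. For large $t$, the norm of $\nabla^m\T(t)$ from the divergence-free fields in $H^1\cap L^q$ to $L^p$ is at least $cR(t)$.
\end{prop}
\begin{proof}
Let $S_\tau=\zeta(D)e^{i\tau\Psi(D)}$, acting from $L^q$ to $L^p$. Testing it on $\mathscr F^{-1}\zeta$ and using Lemma \ref{lem:low} gives $\n{S_\tau}\gtrsim\D_p(\tau)$. By duality, $\n{S_\tau}\gtrsim\D_{q'}(\tau)$. Testing it on $\mathscr F^{-1}[\zeta\chi^\vv_{\delta_\tau}]$, whose $L^q$ norm is $O(\delta_\tau^{1-1/q})$, and using \eqref{eq:lowlayer} gives $\n{S_\tau}\gtrsim|\tau|^{-1/q+1/p}$. Together these show $\n{S_\tau}\gtrsim\D_{q,p}(\tau)$.

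For a scalar $f\in L^q$, the fields $v_k=\zeta(D)\Pi_+(D)(fe_k)$ are divergence free, and $\n{v_k}_{H^1\cap L^q}\lesssim\n f_{L^q}$. Since $\operatorname{tr}\Pi_+=1$, we have $S_\tau f=\sum_ke_k\cdot e^{i\tau\Psi(D)}v_k$. A fixed multiplier in $C_c^\infty$ inverts $\nabla^me^\Delta$ on $\mathcal A$, so
\[
\n{S_\tau f}_{L^p}\lesssim\sum_k\big\|\nabla^me^\Delta e^{i\tau\Psi(D)}v_k\big\|_{L^p}.
\]
Take $\tau=\Om t$ and test $\nabla^m\T(t)$ on the real and imaginary parts of $v_k(\cdot/\sqrt t)$. For $t\ge1$, their norms in $H^1\cap L^q$ are $O(t^{3/(2q)}\n f_{L^q})$. This gives the result.
\end{proof}

Call $b\in C(S^2;\mathbb C^3)$ \emph{admissible} if $\Pi_+b=b$ and $b(-\omega)=-\overline{b(\omega)}$. For such $b$ define
\begin{equation}\label{eq:U}
\mathcal U[b](t):=\mathscr F^{-1}\Big[-i|\xi|e^{-t|\xi|^2}\big(e^{i\Om t\omega_3}b(\omega)+e^{-i\Om t\omega_3}\overline{b(\omega)}\big)\Big].
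\end{equation}
This field is real and odd in $x$. Its second term is obtained from the first by $F(x)\mapsto-F(-x)$.

\begin{prop}\label{prop:limit}
If $\Om\ne0$, $1\le p<4$ and $b$ is smooth and admissible, then $\n{\nabla^m\mathcal U[b](t)}_{L^p}/r_{p,m}(t)\to\mathcal C_{p,m}[b]$ as $t\to\infty$.
\end{prop}
\begin{proof}
Let $f=-i|\xi|e^{-|\xi|^2}(i\xi)^{\otimes m}\otimes b(\omega)$. Then $f(-\xi)=\overline{f(\xi)}$ and $f\cdot f=0$. By scaling, $\n{\nabla^m\mathcal U[b](t)}_{L^p}=t^{-\alpha}\n{W(\Om t)}_{L^p}$, where
\[
W(\tau,x)=I[f](\tau,x)+(-1)^{m+1}I[f](\tau,-x).
\]
In polar coordinates the assertion becomes
\begin{equation}\label{eq:lim}
\lim_{|\tau|\to\infty}\E_p(\tau)^{-1}\n{W(\tau)}_{L^p}=\sqrt2\,(2\pi)^{-\frac32}\Big(\int|f|^p|H|^{1-\frac p2}d\xi\Big)^{\frac1p}.
\end{equation}
The integral is finite because $p<4$.

Multiply $f$ by the real even cutoff
\[
\sum_{|j|\le n}\phi(2^{-j}|\xi|)\,(1-\Theta^\vv_\epsilon-\Theta^\h_\epsilon)(2^{-j}\xi).
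\]
By \eqref{eq:dyadic} and \eqref{eq:core}, the upper and lower limits on the left of \eqref{eq:lim} change by an amount that tends to zero when $\epsilon\to0$ and then $n\to\infty$. The same holds on the right, by dominated convergence. We may therefore assume that $f$ has compact support disjoint from $\Gamma\cup\{0\}$. We take $\tau>0$; the other sign is treated identically.

By \eqref{eq:Hess}, $\xi\mapsto y=-\nabla\Psi(\xi)$ maps $\{\xi_\h\ne0,\ \xi_3\ne0\}$ onto $\{y_\h\ne0,\ y_3<0\}$, with fibers $\{\pm\xi\}$ and Jacobian $|H|$. Let $Y$ be a compact neighborhood of the image of $\supp f$ in the latter set. For $y\notin Y$, Lemma \ref{lem:sp}(2) gives $I[f](\tau,\tau y)=O(\tau^{-5}(1+|y|)^{-5})$.

For $y\in Y$, the two terms in Lemma \ref{lem:sp}(3) are complex conjugates. Since $f\cdot f=0$, we have $|2\Re(e^{i\theta}f)|=\sqrt2|f|$ for every real $\theta$. Hence
\[
|I[f](\tau,\tau y)|=\sqrt2\,(2\pi\tau)^{-\frac32}|H(\xi)|^{-\frac12}|f(\xi)|+O(\tau^{-\frac52}).
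\]
The main parts of the two terms of $W$ lie on the disjoint sets $\pm\tau Y$. The resulting factor $2$ in $\n W_{L^p}^p$ cancels the factor $1/2$ from the two-to-one change of variables. This proves \eqref{eq:lim}.
\end{proof}

\section{Nonlinear analysis}\label{sec:non}
Let $u$ be a Leray solution and $E(t)=\n{u(t)}_{L^2}^2$. Constants may now depend on $u_0$. In Lemmas \ref{lem:Leray} and \ref{lem:Duh} and in the proof of Theorem \ref{thm:2}(1) they do not depend on $\Om$.

\subsection{Energy decay and the Duhamel term}
For $\Om=0$ the following lemma is classical \cite{Sch,Wie,SW}. We check that rotation does not affect the proof.

\begin{lemm}\label{lem:Leray}
There is $T_1=1+C\n{u_0}_{L^2}^4$ such that $u$ is smooth for $t\ge T_1$ and
\begin{equation}\label{eq:smooth}
\n{\nabla^ku(t)}_{L^2}^2\le C_k(t-s)^{-k}E(s),\qquad T_1\le s<t,\quad k\ge0.
\end{equation}
If $\n{e^{t\Delta}u_0}_{L^2}^2\lesssim(1+t)^{-\beta}$ with $0\le\beta\le5/2$, then $E(t)\lesssim(1+t)^{-\beta}$.
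\end{lemm}
\begin{proof}
We have $\int_0^\infty\n u_{L^2}^2\n{\nabla u}_{L^2}^2dt\le\n{u_0}_{L^2}^4$. So there is $s_0<T_1$ from which the energy inequality holds and at which $\n u_{L^2}\n{\nabla u}_{L^2}$ is smaller than a prescribed absolute constant. The Coriolis term is skew-symmetric and commutes with derivatives. The energy proofs of small-data global existence in $H^1$ and of weak--strong uniqueness therefore apply unchanged. Hence $u$ is smooth for $t>s_0$, and
\[
\int_{s_0}^\infty\n u_{L^\infty}^2dt\lesssim\int_{s_0}^\infty\n{\nabla u}_{L^2}\n{\nabla^2u}_{L^2}dt\lesssim1 .
\]
The functions $y_k=\n{\nabla^ku}_{L^2}^2$ satisfy $y_k'+y_{k+1}\le C_k\n u_{L^\infty}^2y_k$. Gronwall's inequality applied to $\sum_{i\le k}(t-s)^iy_i/i!$ gives \eqref{eq:smooth}.

By \eqref{eq:Duh},
\begin{equation}\label{eq:hat}
|\widehat u(t,\xi)|\le e^{-t|\xi|^2}|\widehat{u_0}(\xi)|+|\xi|\int_0^tE\,ds .
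\end{equation}
For $t\ge T_1$, split the dissipation in $E'=-2\n{\nabla u}_{L^2}^2$ at $|\xi|^2=2/t$. This gives
\[
(t^4E)'\lesssim t^3\Big(t^{-\beta}+t^{-\frac52}\Big(\int_0^tE\,ds\Big)^2\Big).
\]
Starting from $E\le E(0)$, three applications give the decay exponents $\min\{\beta,1/2\}$, $\min\{\beta,3/2\}$ and $\beta$.
\end{proof}

We can take $\beta=3/q-3/2$ when $u_0\in L^2\cap L^q$. If $(1+|x|)u_0\in L^1$, then $\xi\cdot\widehat{u_0}=0$ implies $\int u_0=0$ and $|\widehat{u_0}|\lesssim|\xi|$, so we can take $\beta=5/2$.

Write $\NN=\NN_1+\NN_2$, where $\NN_1$ is the integral over $(0,t/2)$ and $\NN_2$ the integral over $(t/2,t)$.

\begin{lemm}\label{lem:Duh}
For $1\le p\le\infty$ and $t\ge4T_1$,
\[
\n{\nabla^m\NN_1(t)}_{L^p}\lesssim r_{p,m}(t)\int_0^{t/2}E\,ds,\qquad
\n{\nabla^m\NN_2(t)}_{L^p}\lesssim r_{p,m}(t)\,tE(t/4),
\]
with an additional factor $\log(e+|\Om|t)$ in the second bound when $p=\infty$.
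\end{lemm}
\begin{proof}
The first bound is \eqref{eq:LqLp} with $q=1$ and $d=m+1$. For $t/2\le s\le t$, the Leibniz rule and \eqref{eq:smooth} give $\n{\nabla^k(u\otimes u)(s)}_{L^1}\lesssim t^{-k/2}E(t/4)$. Choose $k>2\alpha$. By \eqref{eq:dyadic},
\begin{align*}
\n{\nabla^m\T(t-s)\div(u\otimes u)(s)}_{L^p}&\lesssim\D_p(\Om(t-s))E(t/4)\sum_j2^{2\alpha j}\min\{1,(2^j\sqrt t)^{-k}\}\\
&\lesssim\D_p(\Om(t-s))\,t^{-\alpha}E(t/4).
\end{align*}
Finally, $\int_0^t\D_p(\Om s)\,ds\lesssim t\D_p(\Om t)$ for $p<\infty$, and the same holds with the logarithmic factor for $p=\infty$.
\end{proof}

\subsection{The asymptotic profile}
In this subsection the hypotheses of Theorem \ref{thm:2} hold, so $E(t)\lesssim(1+t)^{-5/2}$. Let $M=\int u_0\otimes x\,dx$. The identity $\xi\cdot\widehat{u_0}=0$ shows that $M$ is antisymmetric, and hence $M\xi=\frac12L\times\xi$. For a matrix $B$ put
\[
\K(t,\tau)B:=\mathscr F^{-1}\Big[e^{-t|\xi|^2}\sum_\pm e^{\pm i\tau\Psi(\xi)}\Pi_\pm(\xi)\,iB\xi\Big].
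\]
Then $\K(t,\Om t)$ is the kernel of $\T(t)\div$. For $0<T\le\infty$ define
\[
U_T(t):=-\K(t,\Om t)M-\int_0^T\K(t,\Om(t-s))A(s)\,ds .
\]
In the notation \eqref{eq:U}, $U_T=\mathcal U[a_T]$ with the admissible amplitude
\[
a_T(\omega)=\Pi_+(\omega)\Big(M+\int_0^Te^{-i\Om s\omega_3}A(s)\,ds\Big)\omega .
\]
It is smooth for $T<\infty$ and converges uniformly to $a_\infty=a$. We write $U=U_\infty$.

The local energy inequality in the definition of a suitable solution is
\begin{equation}\label{eq:LEI}
\int\psi|u(t)|^2+2\int_0^t\!\!\int\psi|\nabla u|^2\le\int\psi|u_0|^2+\int_0^t\!\!\int\big(|u|^2\Delta\psi+(|u|^2+2P)\,u\cdot\nabla\psi\big)
\end{equation}
for $t>0$ and $0\le\psi\in C_c^\infty(\R^3)$, with $P=(-\Delta)^{-1}\div(\div(u\otimes u)+\Om e_3\times u)$.

\begin{lemm}\label{lem:weight}
Under the hypotheses of Theorem \ref{thm:3}, $\n{|x|u(t)}_{L^2}\lesssim(1+t)^{1/4}$.
\end{lemm}
\begin{proof}
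By \eqref{eq:hat}, $|\widehat u|\lesssim|\xi|$. Splitting at $|\xi|=(1+t)^{-1/2}$ gives $\n{u(t)}_{\dot H^{-1}}\lesssim(1+t)^{-3/4}$. Also $\n u_{L^4}^2\lesssim E+\n{\nabla u}_{L^2}^2$ is integrable in time, and $\n P_{L^2}\lesssim\n u_{L^4}^2+|\Om|\n u_{\dot H^{-1}}$. Thus
\[
\int_0^t\big(\n u_{L^4}^2+\n P_{L^2}\big)ds\lesssim(1+t)^{1/4}.
\]
By a cutoff argument we may then take $\psi=|x|^2/(1+\varepsilon|x|^2)$ in \eqref{eq:LEI}. This weight satisfies $\Delta\psi\le6$ and $|\nabla\psi|\le2\sqrt\psi$. Hence $Z=\sup_{s\le t}\|\sqrt\psi\,u(s)\|_{L^2}$ obeys $Z^2\lesssim1+Z(1+t)^{1/4}$, uniformly in $\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop:profile}
For $1\le p\le\infty$, we have $\n{\nabla^m(u-U_{t/2})(t)}_{L^p}=o(r_{p,m}(t))$. Under the hypotheses of Theorem \ref{thm:3}, this norm is $O(t^{-1/2}r_{p,m}(t))$. For $p\ge2$, both statements hold with $U$ in place of $U_{t/2}$.
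\end{prop}
\begin{proof}
\step{Step 1. Convergence.}
Write $r=r_{p,m}(t)$. For $0\le s\le t/2$ put $K_s=\nabla^m\K(t-s,\Om(t-s))$. The kernel bounds of Theorem \ref{thm:lin} and the identity $\partial_t\K(t,\tau)=\Delta\K(t,\tau)$ give
\begin{align}
\n{K_s-\nabla^m\K(t,\Om(t-s))}_{L^p}&\lesssim r\,s/t,\label{eq:K0}\\
\n{K_s(\cdot-y)-K_s}_{L^p}&\lesssim r\min\{1,|y|/\sqrt t\},\label{eq:K1}\\
\n{K_s(\cdot-y)+K_s(\cdot+y)-2K_s}_{L^p}&\lesssim r\min\{1,|y|^2/t\}.\label{eq:K2}
\end{align}
Since $\int u_0=0$,
\begin{equation}\label{eq:data}
\nabla^m\T(t)u_0=-\int_0^1\!\!\int K_0(\cdot-\theta y)\,(u_0(y)\otimes y)\,dy\,d\theta .
\end{equation}
Likewise $\nabla^m\NN_1(t)=\int_0^{t/2}\!\int K_s(\cdot-y)(u\otimes u)(s,y)\,dy\,ds$. We compare these expressions with $\nabla^mU_{t/2}$, using \eqref{eq:K0}, \eqref{eq:K1}, $\int_0^\infty sE\,ds<\infty$, and Lemma \ref{lem:Duh} for $\NN_2$. For large $t$ the result is
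\begin{equation}\label{eq:rem}
\begin{aligned}
r^{-1}\n{\nabla^m(u-U_{t/2})(t)}_{L^p}\lesssim\frac1t&+\int\min\Big\{1,\frac{|y|}{\sqrt t}\Big\}|y||u_0|\,dy\\
&+\int_0^{t/2}\!\!\int\min\Big\{1,\frac{|y|}{\sqrt t}\Big\}|u|^2dy\,ds .
\end{aligned}
\end{equation}
The right side tends to zero by dominated convergence.

\step{Step 2. The rate of convergence.}
Assume the hypotheses of Theorem \ref{thm:3}. The first integral in \eqref{eq:rem} is $O(t^{-1/2})$. By Lemma \ref{lem:weight}, $\int|y||u(s)|^2dy\lesssim(1+s)^{-1}$, so the second is $O(t^{-1/2}\log t)$.

We remove the logarithm by parity. Let $u^{\rm e}$ and $u^{\rm o}$ be the even and odd parts of $u$ in $x$. Since $U_{t/2}$ is odd, the bound just proved, with $p=2$ and $m=0$, yields
\[
\n{u^{\rm e}(s)}_{L^2}\lesssim(1+s)^{-7/4}\log(e+s).
\]
The odd part of $u\otimes u$ is $u^{\rm e}\otimes u^{\rm o}+u^{\rm o}\otimes u^{\rm e}$. Apply \eqref{eq:K1} to this part and \eqref{eq:K2} to the even part. The last integral in \eqref{eq:rem} is then replaced by
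\[
\int_0^\infty\min\Big\{(1+s)^{-\frac52},\frac{(1+s)^{\frac12}}t\Big\}ds+\frac1{\sqrt t}\int_0^\infty(1+s)^{\frac14-\frac74}\log(e+s)\,ds .
\]
Splitting the first integral at $s=t^{1/3}$ shows that this is $O(t^{-1/2})$.

\step{Step 3. Passage to $U$.}
For $p\ge2$, $\D_p$ is bounded and $\D_p(\Om t)\gtrsim t^{-1}$. Hence $\n{\nabla^m(U-U_{t/2})(t)}_{L^p}\lesssim t^{-\alpha}\int_{t/2}^\infty E\,ds\lesssim t^{-1/2}r$.
\end{proof}

We next determine when the amplitude vanishes.

\begin{lemm}\label{lem:rigid}
The amplitude $a$ vanishes on $S^2$ if and only if \eqref{A} holds. It vanishes on $\Gamma\cap S^2$ if and only if \eqref{B} holds.
\end{lemm}
\begin{proof}
Write $\omega=c\,\mathbf n+ze_3$, with $\mathbf n=(\cos\theta,\sin\theta,0)$ and $c=\sqrt{1-z^2}$. The range of $\Pi_+(\omega)$ is spanned by $w=z\mathbf n-ce_3+i\partial_\theta\mathbf n$, and $\Pi_+v=\frac12(\overline w\cdot v)w$. So $a(\omega)=0$ exactly when
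\[
F(z,\theta):=4\,\overline w\cdot\big(\tfrac12L\times\omega+\widetilde A(\Om z)\omega\big)
\]
vanishes. Put $\ell=L_2+iL_1$ and $Q_{-k}=\overline{Q_k}$. We have
\begin{gather*}
\mathbf n\cdot A\mathbf n=\tfrac12(A_{11}+A_{22})+\tfrac14(Q_2e^{2i\theta}+Q_{-2}e^{-2i\theta}),\qquad
\partial_\theta\mathbf n\cdot A\mathbf n=\tfrac12\partial_\theta(\mathbf n\cdot A\mathbf n),\\
\mathbf n\cdot Ae_3=\tfrac12(Q_1e^{i\theta}+Q_{-1}e^{-i\theta}),\qquad \omega\times\overline w=i\overline w .
\end{gather*}
With all transforms evaluated at $\Om z$, these identities give
\begin{align*}
F={}&c(1+z)\widetilde Q_2e^{2i\theta}+(1+z)\big[2(2z-1)\widetilde Q_1+\ell\big]e^{i\theta}+2c\big[z\widetilde Q_0-iL_3\big]\\
&-(1-z)\big[2(2z+1)\widetilde Q_{-1}-\overline\ell\,\big]e^{-i\theta}-c(1-z)\widetilde Q_{-2}e^{-2i\theta}.
\end{align*}
At $z=0$, $F$ vanishes for all $\theta$ exactly when $L_3=0$, $\widetilde Q_2(0)=0$ and $2\widetilde Q_1(0)=\ell$. At $z=1$ it vanishes exactly when $2\widetilde Q_1(\Om)=-\ell$, and $z=-1$ gives the conjugate equation. This proves the second assertion.

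Suppose that $F\equiv0$. The constant mode at $z=0$ gives $L_3=0$, and the mode $e^{i\theta}$ at $z=1/2$ gives $\ell=0$. Therefore $\widetilde Q_k(\Om z)=0$ for $0<z<1/2$ and $k=0,1,2$. Each $\widetilde Q_k$ is holomorphic in the lower half-plane and continuous up to the real axis. By Schwarz reflection it vanishes identically, so $Q_k=0$ almost everywhere. This is \eqref{A}. Conversely, \eqref{A} gives $a_T=0$ for every $T$, because $\Pi_+\omega=0$.
\end{proof}

\begin{prop}\label{prop:U}
Let $2\le p\le\infty$ and let $t$ be large. If \eqref{B} fails, then $\n{\nabla^mU(t)}_{L^p}\gtrsim r_{p,m}(t)$. If \eqref{B} holds, then $\n{\nabla^mU(t)}_{L^p}\lesssim t^{-\alpha}\E_p(\Om t)$.
\end{prop}
\begin{proof}
\step{Step 1. The lower bound.}
Rescale $\nabla^mU(t)$ by $\sqrt t$. Then apply the fixed $C_c^\infty$ multiplier that contains the factor $\zeta\Pi_+$ and inverts $-i|\xi|e^{-|\xi|^2}(i\xi)^{\otimes m}$. Since $\Pi_+\overline a=0$, we obtain
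\[
\n{I[\zeta\,a(\omega)](\Om t)}_{L^p}\lesssim t^\alpha\n{\nabla^mU(t)}_{L^p}.
\]
If \eqref{B} fails, Lemma \ref{lem:rigid} lets us apply Lemma \ref{lem:low} to a component of $\zeta a$.

\step{Step 2. The upper bound.}
Let $B(z)=M+\widetilde A(\Om z)$. For $k\in\{-1,0,1\}$, an integration by parts gives
\[
B(z)=B(k)+(z-k)\int_0^\infty e^{-i\Om sz}G_k(s)\,ds,\qquad G_k(s)=-i\Om e^{i\Om sk}\int_s^\infty e^{-i\Om s'k}A(s')\,ds' .
\]
Multiply these three identities by the Lagrange polynomials $z(z-1)/2$, $1-z^2$ and $z(z+1)/2$, and add them. We get
\[
B(z)=B^\flat(z)+(z^3-z)\int_0^\infty e^{-i\Om sz}G(s)\,ds,\qquad|G(s)|\lesssim(1+s)^{-\frac32},
\]
where $B^\flat$ is the quadratic polynomial that agrees with $B$ at $-1,0,1$.

On $\Gamma$ we have $\Psi\in\{-1,0,1\}$, so $\Psi^3-\Psi=0$ there. The smooth homogeneous symbol $\Pi_+B^\flat(\Psi)\xi$ equals $|\xi|a(\omega)$ on $\Gamma$, so it also vanishes there by \eqref{B}. Apply the last assertion of Theorem \ref{thm:lin} to the first term of \eqref{eq:U}; the second term has the same norm. This gives
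\[
\n{\nabla^mU(t)}_{L^p}\lesssim t^{-\alpha}\Big(\E_p(\Om t)+\int_0^\infty\E_p(\Om(t-s))(1+s)^{-\frac32}ds\Big).
\]
Here $\E_p(\tau)=\langle\tau\rangle^{-\mu}$ with $0\le\mu\le3/2$. The region $|t-s|\ge t/2$ contributes $O(t^{-\mu})$ to the integral. The rest is at most
\[
Ct^{-\frac32}\int_0^t\langle s\rangle^{-\mu}ds\lesssim t^{-\mu}\int_0^\infty\langle s\rangle^{-\frac32}ds .\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:Leray}, $\int_0^tE\,ds\lesssim(1+t^{5/2-3/q})\log t$ for large $t$, and $tE(t/4)\le4\int_0^tE\,ds$. Also $\D_p(\Om t)\lesssim\D_{q,p}(\Om t)\log t$, because $\gamma(1,p)\ge\gamma(q,p)$. Lemma \ref{lem:Duh} therefore gives
\begin{equation}\label{eq:Nsmall}
\frac{\n{\nabla^m\NN(t)}_{L^p}}{R(t)}\lesssim\big(t^{-2+\frac3{2q}}+t^{\frac12-\frac3{2q}}\big)(\log t)^3\lesssim t^{-\frac15}.
\end{equation}
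By \eqref{eq:LqLp}, $\n{\nabla^m\T(t)f}_{L^p}\lesssim R(t)\n f_{L^q}$ for every field $f\in L^q$. By \eqref{eq:dyadic}, the left side decays exponentially if $\widehat f\in C_c^\infty(\R^3\setminus\{0\})$. Such fields are dense in $L^q$ for $q>1$. For $q=1$ they are dense among the fields of mean zero, and $u_0$ has mean zero. Hence $\n{\nabla^m\T(t)u_0}_{L^p}=o(R(t))$, which proves the estimate.

For optimality we may enlarge $\varepsilon(t)$ so that $\varepsilon(t)\ge t^{-1/5}$. By Proposition \ref{prop:op} and the uniform boundedness principle, there is a divergence-free $u_0\in H^1\cap L^q$ for which $\n{\nabla^m\T(t)u_0}_{L^p}/(\varepsilon(t)R(t))$ is unbounded as $t\to\infty$. The same is true of its small multiples. By \eqref{eq:Nsmall}, the nonlinear term does not change this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\step{Step 1. The upper bound.}
By \eqref{eq:data}, $\n{\nabla^m\T(t)u_0}_{L^p}\lesssim r_{p,m}(t)$. Together with Lemma \ref{lem:Duh}, this proves (1) for $p<\infty$, and it controls every term except $\NN_2$ for $p=\infty$. For that term we use the case $p=4$, as in \cite{FLX}. For $t\ge8T_1$ and $t/2\le s\le t$ it gives
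\[
\n{\nabla^k(u\otimes u)(s)}_{L^2}\lesssim t^{-\frac{13}4-\frac k2}\D_4(\Om t)^2 .
\]
Bernstein's inequality and $\D_4^2\lesssim\D_\infty$ then yield
\[
\n{\nabla^m\NN_2(t)}_{L^\infty}\lesssim\int_{t/2}^t\sum_j2^{j(m+\frac52)}\n{\Delta_j(u\otimes u)}_{L^2}ds\lesssim t^{-\frac72-\frac m2}\D_\infty(\Om t)\le r_{\infty,m}(t).
\]

\step{Step 2. The case $p<4$.}
For $t\ge2T$, Theorem \ref{thm:lin} gives
\[
\n{\nabla^m(U_{t/2}-U_T)(t)}_{L^p}\lesssim r_{p,m}(t)\int_T^\infty E\,ds .
\]
By Propositions \ref{prop:profile} and \ref{prop:limit}, the upper and lower limits of $\n{\nabla^mu(t)}_{L^p}/r_{p,m}(t)$ lie within $C\int_T^\infty E\,ds$ of $\mathcal C_{p,m}[a_T]$. The weight in $\mathcal C_{p,m}$ is integrable on $S^2$, so $\mathcal C_{p,m}[a_T]\to\mathcal C_{p,m}[a]$ as $T\to\infty$. This limit is zero exactly when $a\equiv0$, which is \eqref{A} by Lemma \ref{lem:rigid}.

\step{Step 3. The case $p\ge4$.}
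Combine (1) with Propositions \ref{prop:profile} and \ref{prop:U}, and recall that $\E_p=o(\D_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
If \eqref{A} holds, then $U_{t/2}=0$, and (2) follows from Proposition \ref{prop:profile}.

Suppose that \eqref{B} holds and \eqref{A} fails. For $p<4$, the claim is Theorem \ref{thm:2}(2). Let $p\ge4$. Since $t^{-1/2}\D_p(\Om t)\lesssim\E_p(\Om t)$, Propositions \ref{prop:profile} and \ref{prop:U} give
\[
\n{\nabla^mu(t)}_{L^p}\lesssim t^{-\alpha}\E_p(\Om t)\asymp t^{-\frac72+\frac9{2p}-\frac m2}.
\]
For the lower bound we use H\"older's inequality
\[
\n{\nabla^mu}_{L^2}\le\n{\nabla^mu}_{L^1}^{1-\theta}\n{\nabla^mu}_{L^p}^\theta,\qquad\frac12=1-\theta+\frac\theta p .
\]
The two-sided bounds in $L^1$ and $L^2$ are already known, and the exponent $-\frac72+\frac9{2p}-\frac m2$ is affine in $1/p$. The lower bound in $L^p$ follows.
\end{proof}

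\end{document}
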